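# SC: Deciding Smart Case Analysis in Martin-Löf Type Theory using Locks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a *smart* case analysis on a Boolean term $b$, the branches are checked and compared under the definitional equations $b\equiv\mathsf{tt}$ and $b\equiv\mathsf{ff}$. Altenkirch asked in 2011 how the resulting conditional convertibility can be implemented. We prove that conversion and type checking are decidable for Martin-Löf type theory with smart case, where the theory has $\Pi$, $\Sigma$, natural numbers, identity types, a hierarchy of universes and $\beta$-conversion. Scrutinees are arbitrary, large elimination is allowed, and the local equations may contradict each other. We treat local equations as *locks*, and encode locks as hypotheses over uninterpreted evidence types of LF. The encoding lands in a decidable fragment of minimal logic, and it can be inverted on well-typed terms. We also prove that smart case on natural numbers makes conversion undecidable.

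## 1. Introduction

> *"Suppose that the test succeeds," writes the user. The proof assistant opens the branch, and on the next line asks whether the test succeeds.*

This paper develops the metatheory of **SC**, Martin-Löf type theory with the rule

$$
\frac{\Gamma\vdash b:\mathsf{Bool}\qquad \Gamma,[b=\mathsf{tt}]\vdash t:A\qquad \Gamma,[b=\mathsf{ff}]\vdash u:A}{\Gamma\vdash \mathsf{if}_A(b,t,u):A}
$$

The entry $[b=\varepsilon]$ makes $b$ and $\varepsilon$ convertible. The usual eliminator refines only those occurrences of $b$ which the user has abstracted into a motive. This rule also refines occurrences which appear later, through computation. Altenkirch [1] named it *smart case* and asked how to implement its conversion relation.

**Main Theorem.**
1. *Conversion, consistency of contexts and type checking are decidable in SC.*
2. *If smart case on natural numbers is added, conversion is undecidable.*

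There are three difficulties in part 1.

- The equations are not a fixed rewrite system. Assuming one may restart the computation of the left-hand side of another.
- Under contradictory equations, well-typed terms diverge. Detecting a contradiction requires computing under those same equations.
- A left-hand side may contain binders and further case analyses. Entering a branch of it adds an equation, under which every left-hand side must be examined again, including itself. The obvious recursion therefore generates fresh variables and equations without end.

Our starting point is the Lax Logical Framework of Honsell, Liquori, Maksimović and Scagnetto [13]. They record a side condition in a *lock*, under which one may reason before the condition is established. They encode locks in LF as abstractions over an evidence type, and invert the encoding on a class of good terms.

We do the same for local equations. A lock becomes a list of hypotheses which produce evidence about the reducts of its scrutinee, and a use of the equation becomes an application of such a hypothesis. The encoding introduces variables but never instantiates them. The endless recursion above thus becomes proof search in Mints' positive fragment, which is decidable.

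In summary, we:

1. characterise conversion by a reduction relation under locks;
2. bound this reduction uniformly over all consistent ways of adding further locks;
3. encode its finite approximations in LF, and show that sufficiently fine approximations are exact.

### 1.1. Related work

Altenkirch's question grew out of work with Abel, Anberrée, Danielsson and Mu, and out of the language $\Pi\Sigma$ [3]. The closest study we know is Burke's thesis [9], which obtains normalisation for a variant with case splits confined to top-level definitions. To our knowledge, no decision procedure was known for the unrestricted rule.

The `with` construct of McBride and McKinna [15] abstracts the occurrences of a scrutinee once. Sjöberg and Weirich [21] use local equations through congruence closure, and give up automatic $\beta$-conversion. Blanqui, Jouannaud and Strub [7] add first-order decision procedures to conversion, with restrictions on their interaction with large elimination. Coquand's recent checker [10] treats case splits as constants.

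The $\eta$-law for sums is decidable for simple types [4, 12, 20]. It gives a different equational theory: it identifies $\mathsf{if}(b,t,t)$ with $t$, which smart case does not.

We borrow several techniques. Rewriting a set of terms closed under reduction to a constant goes back to Mitschke's $\delta$-rules [5, §15.3]. Requiring the annotations in a redex to match is due to Altenkirch [2] and Melliès and Werner [16]. Truncation by depth is a familiar abstraction [19]. Section 4.2 uses the reducibility method of Tait, Girard and Martin-Löf. Lemma 4.8 combines parametricity [6] with tagged types [8] and default values [18].

### 1.2. Some methodological remarks

Conversion in SC is a typed judgement. As in [13], there are no $\eta$-laws. Our universes are not cumulative.

Reduction under locks compares terms with each other, and such rules can destroy confluence on untyped terms [14]. We therefore prove confluence only for terms satisfying a termination condition, and then use it to show that well-typed terms satisfy that condition. The metatheory is classical.

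## 2. The system SC

Contexts are lists of declarations $x:A$ and *locks* $[b=\varepsilon]$, where $b:\mathsf{Bool}$ and $\varepsilon\in\{\mathsf{tt},\mathsf{ff}\}$. The typing rules are given below, with the ambient context omitted. Subscripts count as arguments, and each has its evident well-formedness premise. Motives may lie in any universe.

| Term | Premises | Natural type |
|---|---|---|
| $x$ | $x:A\in\Gamma$ | $A$ |
| $\mathsf U_i$ | | $\mathsf U_{i+1}$ |
| $\mathsf{Bool}$, $\mathsf N$ | | $\mathsf U_0$ |
| $\Pi x{:}A.B$, $\Sigma x{:}A.B$ | $A:\mathsf U_i$; $\ x{:}A\vdash B:\mathsf U_j$ | $\mathsf U_{\max(i,j)}$ |
| $\lambda_{x:A.B}(x.t)$ | $x{:}A\vdash t:B$ | $\Pi x{:}A.B$ |
| $\mathsf{app}_{x:A.B}(f,a)$ | $f:\Pi x{:}A.B$; $\ a:A$ | $B[a]$ |
| $\mathsf{pair}_{x:A.B}(a,b)$ | $a:A$; $\ b:B[a]$ | $\Sigma x{:}A.B$ |
| $\mathsf{split}_{x:A.B,\,z.P}(xy.d,p)$ | $x{:}A,y{:}B\vdash d:P[\mathsf{pair}(x,y)]$; $\ p:\Sigma x{:}A.B$ | $P[p]$ |
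| $0$, $\mathsf S\,n$ | $n:\mathsf N$ | $\mathsf N$ |
| $\mathsf{rec}_{x.P}(d,xy.s,n)$ | $d:P[0]$; $\ x{:}\mathsf N,y{:}P\vdash s:P[\mathsf Sx]$; $\ n:\mathsf N$ | $P[n]$ |
| $\mathsf{Id}_A(a,b)$ | $A:\mathsf U_i$; $\ a,b:A$ | $\mathsf U_i$ |
| $\mathsf{refl}_A\,a$ | $a:A$ | $\mathsf{Id}_A(a,a)$ |
| $\mathsf J_{A,a,ye.P}(d,b,p)$ | $d:P[a,\mathsf{refl}_Aa]$; $\ b:A$; $\ p:\mathsf{Id}_A(a,b)$ | $P[b,p]$ |
| $\mathsf{tt}$, $\mathsf{ff}$ | | $\mathsf{Bool}$ |
| $\mathsf{if}_A(b,t,u)$ | $b:\mathsf{Bool}$; $\ [b=\mathsf{tt}]\vdash t:A$; $\ [b=\mathsf{ff}]\vdash u:A$ | $A$ |

Variables and formers carry the universe indices of their rules. Each term thus has a syntactic *rank*, the index of the universe containing its type. All terms, substitutions and judgements respect ranks and scopes. We add a constant $\bot_i$ of each rank $i$, with no typing rule of its own. A term is *canonical* if its head is a type former, $\lambda$, $\mathsf{pair}$, $0$, $\mathsf S$, $\mathsf{refl}$, $\mathsf{tt}$ or $\mathsf{ff}$.

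The computation rules are as follows. Repeated metavariables stand for identical terms.

$$
\begin{gathered}
\mathsf{app}_{x:A.B}(\lambda_{x:A.B}(x.t),a)\rhd t[a]\qquad
\mathsf{split}_{x:A.B,z.P}(xy.d,\mathsf{pair}_{x:A.B}(a,b))\rhd d[a,b]\\
\mathsf{rec}_{x.P}(d,xy.s,0)\rhd d\qquad
\mathsf{rec}_{x.P}(d,xy.s,\mathsf Sn)\rhd s[n,\mathsf{rec}_{x.P}(d,xy.s,n)]\\
\mathsf J_{A,a,ye.P}(d,a,\mathsf{refl}_Aa)\rhd d\qquad
\mathsf{if}_A(\mathsf{tt},t,u)\rhd t\qquad \mathsf{if}_A(\mathsf{ff},t,u)\rhd u
\end{gathered}
$$

Conversion $\Gamma\vdash t\equiv u:A$ is an equivalence relation containing the well-typed instances of these rules. It is a congruence, each argument being compared in the context in which it is typed. In particular, branches are compared under their locks. Convertible types have the same terms and equations. There are two more rules:

- **(Lock)** If $[b=\varepsilon]$ occurs in $\Gamma$, then $\Gamma\vdash b\equiv\varepsilon:\mathsf{Bool}$.
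- **(Absurd)** If $\Gamma\vdash\mathsf{tt}\equiv\mathsf{ff}:\mathsf{Bool}$, then every judgement holds in $\Gamma$. We then call $\Gamma$ *inconsistent*.

For convenience, each equality rule also has the typings of its two sides as premises.

**Proposition 2.1 (Structural properties).**
1. *Judgements are stable under weakening, and under well-typed substitutions which make the locks hold. Convertible substitutions give convertible results.*
2. *The extra typing premises of the equality rules follow from the other premises.*
3. *If $\Gamma$ is consistent and $\Gamma\vdash t:A$, then the premises of the rule for $t$ hold, and $A$ is convertible to the natural type of $t$.*

*Proof.* These are the usual inductions on derivations. An instance of (Lock) is handled by the hypothesis on the substitution. The identity substitution allows a declaration or lock to be replaced by a convertible one. For (3), the only typing rules outside the table are conversion and (Absurd). ∎

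We now define an untyped reduction. A *world* $\Phi$ is a finite set of variables, together with a finite set of pairs $(\kappa,\varepsilon)$. Each *key* $\kappa$ is a term of rank $0$ over these variables. A context $\Gamma$ gives a world $\Phi_\Gamma$.

Let $t$ be a term over $\Phi$. The world $\Phi_j$ of its $j$-th argument is $\Phi$ extended by the variables bound in that argument. If the argument is the $\varepsilon$-branch of $\mathsf{if}(b,-,-)$, we add $(b,\varepsilon)$.

**Definition 2.2 (Reduction under locks).** The judgements $\Phi\vdash t\to t'$ and "$\Phi$ clashes" are generated by the following rules.

- **(Comp)** If $l\rhd r$, then $\Phi\vdash l\to r$.
- **(Key)** If $(\kappa,\varepsilon)\in\Phi$, $\Phi\vdash\kappa\to^*n$ and $n$ is not canonical, then $\Phi\vdash n\to\varepsilon$.
- **(Clash)** If $(\kappa,\varepsilon)\in\Phi$ and $\Phi\vdash\kappa\to^*v$, with $v$ canonical and $v\ne\varepsilon$, then $\Phi$ clashes.
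- **(Dead)** If $\Phi$ clashes, then $\Phi\vdash t\to t'$.
- **(Arg)** A step in the $j$-th argument of $t$, in the world $\Phi_j$, is a step of $t$ in $\Phi$.

There are two variants. In *wide* reduction, the term $t'$ in (Dead) is any term over $\Phi$ of the same rank as $t$. In *narrow* reduction it must moreover be $\bot_i$, $\mathsf{tt}$ or $\mathsf{ff}$. **Unless a variant is named, every statement is made for each variant separately.**

A world is *live* if it does not clash. A step is *live* if the world at the rewritten position is live. A step ending with (Arg) is *internal*, and any other is a *root step*. We write $t\downarrow u$ if $t$ and $u$ have a common reduct. In a clashing world, any two terms of equal rank are joinable.

**Lemma 2.3.**
1. *Steps and clashes persist when the world is enlarged.*
2. *If $(\kappa,\varepsilon)\in\Phi$ and $\kappa\to^*n$, then $n\to^*\varepsilon$.*
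3. *Let $\sigma$ map the variables of $\Phi$ to terms over $\Psi$, and the locks of $\Phi$ to locks of $\Psi$. Then $\Phi\vdash t\to t'$ implies $\Psi\vdash t\sigma\to^*t'\sigma$, and $\Psi$ clashes if $\Phi$ does. Also, $a\to^*a'$ implies $t[a]\to^*t[a']$.*
4. *In a live world, a canonical term has only internal steps.*

*Proof.* Part (1) is an induction, and (4) is immediate. In (2), either (Key) applies, or $n=\varepsilon$, or $\Phi$ clashes and (Dead) applies. The first claim of (3) is an induction, using (2) for (Key). The second follows from (1) and (Arg). ∎

**Definition 2.4 (Height).** A *move* from $(\Phi,t)$, with $\Phi$ live, does one of three things:

- it enlarges $\Phi$ to a live world;
- it performs a step of $t$;
- it *descends* to $(\Phi_j,t_j)$, where $t_j$ is an argument of $t$ and $\Phi_j$ is live.

Descents and live steps are *strict*. The *height* $h(\Phi,t)\in\mathbb N\cup\{\infty\}$ is the supremum of the number of strict moves in finite sequences of moves from $(\Phi,t)$.

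No move increases the height. A strict move decreases a finite height.

## 3. Encoding SC in LF

We use only the LF types over one base sort which correspond to formulas of minimal predicate logic. The *positive* and *negative* formulas are

$$P::=\text{atom}\mid N\to P\mid\forall x.P\qquad\qquad N::=\text{atom}\mid P\to N.$$

**Theorem 3.1 (Mints [17]; see Dowek and Jiang [11]).** *Provability of positive formulas in minimal predicate logic is decidable.*

Fix a number $M$ and a finite set $\mathcal F$ of formers. We require $\mathcal F$ to contain $\mathsf{tt}$, $\mathsf{ff}$, and $\bot_i$ for the finitely many ranks involved. *Truncation* is defined by

$$\tau_0t=\bot_{\mathrm{rank}(t)},\qquad \tau_{m+1}x=x,\qquad \tau_{m+1}F(t_1,\dots,t_k)=F(\tau_mt_1,\dots,\tau_mt_k).$$

For a finite set $X$ of variables, let $T_m(X)$ be the finite set of $m$-truncations of terms over $X$ built from $\mathcal F$.

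The signature has an atom $Z$, which is evidence of a clash. It also has atoms $K^{k,m}_\varepsilon[u]$ for $k,m\le M$ and truncated terms $u$. Such an atom is evidence that a key with value $\varepsilon$ has a reduct whose truncation is $u$. The index $k$ is the depth to which the key is known, and $m$ is the depth to which the term being rewritten is known. Formally, the predicate symbol records $u$ up to renaming, and its arguments are the free variables of $u$ in order of first occurrence.

**Definition 3.2 (The encoding).** We define finite sets of formulas by recursion on $m\le M$.

For $s,s'\in T_m(X)$ of equal rank, $\mathrm{Step}^X_m(s,s')$ consists of the following formulas.

1. The formula $Z$.
2. The formula $Z\to Z$, if $m=0$, or if $s=\tau_ml$ and $s'=\tau_mr$ for an instance $l\rhd r$ of a computation rule over $\mathcal F$ and $X$ whose metavariables are $m$-truncations.
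3. The atoms $K^{k,m}_\varepsilon[\tau_{\min(k,m)}s]$ for $k\le M$, if $s'=\varepsilon$.
4. Suppose that $m\ge1$, and that $s,s'$ have the same head and agree except possibly in their $j$-th arguments, which bind $\vec y$. For each $F\in\mathrm{Step}^{X,\vec y}_{m-1}(s_j,s'_j)$ we include
   - $\mathrm{Lock}^X_{m-1}(b,\varepsilon)\to F$, if the argument is the $\varepsilon$-branch with scrutinee $b$;
   - $\forall\vec y.F$ otherwise.

A set of formulas to the left of an arrow stands for an iterated implication.

For $b\in T_m(X)$ of rank $0$, $\mathrm{Lock}^X_m(b,\varepsilon)$ consists of all clauses

$$F_1\to\dots\to F_r\to Q$$

where $b=s_0,s_1,\dots,s_r$ are distinct elements of $T_m(X)$ and $F_i\in\mathrm{Step}^X_m(s_{i-1},s_i)$. The head $Q$ is one of the following:

- $K^{m,k}_\varepsilon[\tau_{\min(m,k)}s_r]$, with $k\le M$;
- $Z$, provided that $m=0$, or that $s_r$ is canonical and differs from $\varepsilon$.

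These sets are computable. Step formulas are positive and Lock clauses are negative. Item 4 interprets a lock as an abstraction, and a proof of an atom in item 3 is the corresponding application.

The encoding captures every narrow reduction, however small $M$ is.

**Theorem 3.3 (Properties of the encoding).** *Consider narrow reduction on terms and keys built from $\mathcal F$. Suppose that for each $(\kappa,\varepsilon)\in\Phi$, the set $\mathcal H$ includes some $\mathrm{Lock}^Y_k(\tau_k\kappa,\varepsilon)$ with $\mathrm{FV}(\kappa)\subseteq Y$.*
1. *If $\Phi$ clashes, then $\mathcal H$ proves $Z$.*
2. *If $\Phi\vdash t\to t'$, $\mathrm{FV}(t)\subseteq X$ and $m\le M$, then $\mathcal H$ proves a member of $\mathrm{Step}^X_m(\tau_mt,\tau_mt')$.*

*Proof.* We use simultaneous induction on derivations. Narrow reduction introduces no new free variables and stays within $\mathcal F$. Part (2) is trivial for $m=0$.

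For (Key) and (Clash), apply the induction hypothesis to each step of the reduction of $\kappa$. This gives a path in $T_k(Y)$, with a provable Step formula for each edge. Remove its loops and apply the corresponding clause. This proves the required atom.

For (Dead), use (1).

For (Comp), truncate the metavariables at depth $m$. This changes neither $\tau_ml$ nor $\tau_mr$, since $\tau_m(t[a])=\tau_m((\tau_mt)[\tau_ma])$.

For (Arg), introduce the bound variables, or the Lock clauses of the branch, and apply the induction hypothesis with $m-1$. ∎

To invert the encoding we use wide reduction. If a term has small height, truncation affects only those of its branches whose worlds clash.

**Lemma 3.4.** *For wide reduction, let $h(\Phi,s)<m$, and let $t$ be a term over $\Phi$ with $\tau_ms=\tau_mt$. Then $\Phi\vdash s\to^*t$.*

*Proof.* We use induction on $m$. Since $m\ge1$, the heads agree. Rewrite the arguments one at a time, leaving the scrutinee of an $\mathsf{if}$ until last. If $\Phi_j$ clashes, use (Dead). Otherwise $h(\Phi_j,s_j)<m-1$, and the induction hypothesis applies. ∎

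**Theorem 3.5 (Invertibility).** *For wide reduction, let $\Phi$ be live, with locks $(b_i,\varepsilon_i)$ such that $b_i\in T_{m_i}(X_i)$ and $h(\Phi,b_i)<m_i$. Let*

$$\mathcal H=\bigcup_i\mathrm{Lock}^{X_i}_{m_i}(b_i,\varepsilon_i).$$

*All sets of variables are taken within $\Phi$. Then:*
1. *$\mathcal H$ does not prove $Z$.*
2. *If $\mathcal H$ proves a member of $\mathrm{Step}^X_m(s,s')$ and $h(\Phi,s)<m$, then $\Phi\vdash s\to^*s'$.*

*Proof.* We use induction on the size of a long normal proof, and then on $m$, for all $\Phi$ at once.

A proof of an atom applies a clause of some $\mathrm{Lock}^Y_k(b,\varepsilon)$ to smaller proofs. No variable is instantiated, because clauses have no outer quantifiers. Let $b=s_0,\dots,s_r$ be the path of this clause. Applying the induction hypothesis edge by edge gives

$$\Phi\vdash b\to^*s_r\qquad\text{and}\qquad h(\Phi,s_r)<k.\tag{$*$}$$

If the atom is $Z$, then $k\ne0$ by $(*)$. So $s_r$ is canonical and differs from $\varepsilon$, and $\Phi$ clashes. This contradiction proves (1).

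For (2), consider the item of Definition 3.2 which provides the formula. Item 1 has just been excluded.

*Item 2.* Here $m\ge1$. Two uses of Lemma 3.4 give $s\to^*l\to r\to^*\tau_mr=s'$.

*Item 3.* We have $(*)$, and $s$ and $s_r$ agree to depth $\min(k,m)$. Lemma 3.4 gives $s_r\to^*s$ if $k\le m$, and $s\to^*s_r$ otherwise. In both cases $s\to^*\varepsilon$ by Lemma 2.3(2).

*Item 4.* If $\Phi_j$ clashes, use (Dead) and (Arg). Otherwise $h(\Phi_j,s_j)<m-1$, and in the case of a branch the new key also has height less than $m-1$. The heights of the old keys have not increased. The proof begins by introducing $\vec y$ or the new clauses, so the induction hypothesis in $\Phi_j$ gives $s_j\to^*s_j'$. Conclude by (Arg). ∎

## 4. Metatheory of SC

It remains to show that well-typed terms have finite height, and that conversion coincides with joinability.

### 4.1. Confluence

Say that $t$ is *confluent at* $\Phi$ if, in every $\Psi\supseteq\Phi$, any two reducts of $t$ are joinable. Reducts of such a term are confluent too.

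**Lemma 4.1 (Cut).** *Let $\kappa$ be confluent at $\Phi$, with $\Phi\vdash\kappa\to^*\varepsilon$. For every $\Psi\supseteq\Phi$, the worlds $\Psi$ and $\Psi+(\kappa,\varepsilon)$ have the same relation $\to^*$, and one clashes if and only if the other does.*

*Proof.* We translate derivations in $\Psi+(\kappa,\varepsilon)$ by induction, for all $\Psi$. Only uses of the new key need attention.

For such a use, the induction hypothesis gives $\Psi\vdash\kappa\to^*n$. If $\Psi$ clashes, (Dead) gives $n\to\varepsilon$. If $\Psi$ is live, confluence gives $n\to^*\varepsilon$, because $\varepsilon$ is irreducible. This translates (Key).

For (Clash), $n$ is canonical and differs from $\varepsilon$. Then $n\to^*\varepsilon$ forces $\Psi$ to clash, by Lemma 2.3(4). ∎

**Corollary 4.2 (Exchange).** *Let $b$ be confluent at $\Phi$, with $\Phi\vdash b\to^*b'$. Then $\Phi+(b,\varepsilon)$ and $\Phi+(b',\varepsilon)$ have the same reductions and clashes, also after any common enlargement. Hence the arguments of $\mathsf{if}_A(b,t,u)$ reduce independently under internal reduction, each in its original world.*

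*Proof.* By Lemmas 2.3(2) and 4.1, either lock can be cut from the world containing both. ∎

**Theorem 4.3 (Confluence).** *If $h(\Phi,t)$ is finite, then $t$ is confluent at $\Phi$.*

*Proof.* We use induction on the height. Clashing worlds are trivial, and enlargement does not increase the height, so it suffices to consider reductions in $\Phi$. Each argument of $t$ is confluent in its world, by induction or because that world clashes. We make two observations.

(a) Internal reduction from $t$ is confluent. This follows argument by argument, using Corollary 4.2.

(b) Let $l\rhd r$, where $l$ is an internal reduct of $t$. Every internal reduct of $l$ reduces internally to a redex. Indeed, the principal argument keeps its head, and the copies of a repeated metavariable can be joined by induction. Moreover, if an internal reduct $l'$ of $l$ satisfies $l'\rhd r'$, then $r\to^*r'$. This follows from Lemma 2.3(3), and for $\mathsf{if}$ by cutting the lock $(\varepsilon,\varepsilon)$.

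Now take two reductions from $t$. Let $t_1,t_2$ be the terms which they reach before any root step. By (a), these have a common internal reduct $t_3$. If neither reduction has a root step, we are done.

Otherwise, each first root step is a (Comp) or (Key) step. If one of them is a (Comp) step, use (b) to arrange that $t_3\rhd r$. The result of each first root (Comp) step then reduces to $r$.

If neither first root step uses (Key), put $d=r$. If one does, with value $\varepsilon$, put $d=\varepsilon$. In that case $t_3$ is a reduct of the key, so all reducts of $t_3$ reduce to $\varepsilon$. A (Key) step on the other side has the same value, since $\Phi$ is live.

Thus $t_3$ and the results of the first root steps all reduce to $d$. These results, and $d$, have smaller height than $t$, so they are confluent. The two reductions can therefore be joined. ∎

### 4.2. Strong Normalisation

We need one numerical bound for all enlargements of a world. To obtain it, we carry out the reducibility argument in an ultrapower of the syntax over a non-principal ultrafilter on $\mathbb N$.

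In this subsection, terms, worlds and finite sequences of moves are taken from the ultrapower. The preceding results hold there by Łoś's theorem. Typing derivations remain standard.

Call $t$ *bounded at* $\Phi$ if $h(\Phi,t)$ is a standard natural number. Equivalently, every sequence of moves from $(\Phi,t)$ has a standard number of strict moves.

**Definition 4.4 (Reducibility).** For standard $i$ and live $\Phi$, we define the *$i$-types at $\Phi$* and their sets of elements $[\![A]\!]_\Phi$. The definition is by induction on $i$, and by induction-recursion for fixed $i$. Below, $\Psi$ ranges over live enlargements of $\Phi$, and reductions take place in $\Psi$.

A term $A$ is an $i$-type at $\Phi$ if it is bounded at $\Phi$ and, for all $\Psi$:

- if $A\to^*\mathsf U_j$, then $j<i$;
- if $A\to^*\Pi x{:}A_0.B$ or $A\to^*\Sigma x{:}A_0.B$, then $A_0$ is an $i$-type at $\Psi$, and so is $B[a]$ for each $a\in[\![A_0]\!]_\Psi$.

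A term $t$ of the appropriate rank belongs to $[\![A]\!]_\Phi$ if it is bounded at $\Phi$ and, for all $\Psi$:

- if $A\to^*\mathsf U_j$, then $t$ is a $j$-type at $\Psi$;
- if $A\to^*\Pi x{:}A_0.B$ and $t\to^*\lambda(x.s)$, then $s[a]\in[\![B[a]]\!]_\Psi$ for each $a\in[\![A_0]\!]_\Psi$;
- if $A\to^*\Sigma x{:}A_0.B$ and $t\to^*\mathsf{pair}(a,b)$, then $a\in[\![A_0]\!]_\Psi$ and $b\in[\![B[a]]\!]_\Psi$.

The last two clauses apply whenever the universe indices of the two heads match, whatever the subscripts.

Types and elements are preserved by enlargement and by reduction. An $i$-type is an $(i+1)$-type with the same elements.

**Lemma 4.5 (Invariance).** *Joinable types have the same elements.*

*Proof.* It suffices to treat $A\to^*A'$, by induction on the evidence that $A$ is a type. The conditions for $A'$ are among those for $A$.

Conversely, let $A\to^*\Pi x{:}A_0.B$ in $\Psi$. By Theorem 4.3, $A'\to^*\Pi x{:}A_0'.B'$ with $A_0\to^*A_0'$ and $B\to^*B'$. The induction hypothesis for $A_0$ and the $B[a]$ shows that these two products impose the same condition. Sums are treated in the same way, and universes are immediate. ∎

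**Lemma 4.6 (Expansion).** *Let $\Phi$ be live, and suppose that each argument $t_j$ of $t$ is bounded at $\Phi_j$ whenever $\Phi_j$ is live. A* contractum *of $t$ at $\Psi$ is a term $r$ such that $t$ reduces internally in $\Psi$ to some $l\rhd r$.*
1. *If $t$ is canonical, then it is bounded.*
2. *Let $t$ be non-canonical and let $A$ be a type at $\Phi$ of the appropriate rank. If every contractum of $t$ at a live $\Psi\supseteq\Phi$ lies in $[\![A]\!]_\Psi$, then $t\in[\![A]\!]_\Phi$.*

*In particular, a variable belongs to every type of the appropriate rank.*

*Proof.* Consider a sequence of moves from $(\Phi,t)$, up to its first root step or descent. It projects to a sequence of moves from each argument, and live steps project to live steps.

For a branch of an $\mathsf{if}$ this needs justification, because the scrutinee changes. In the projection, keep the locks on all earlier forms of the scrutinee. The scrutinee is bounded, so Theorem 4.3 and Lemma 4.1 show that these extra locks do not affect which worlds clash. If the world of the branch comes to clash, stop its projection: all later steps in that branch are dead.

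This initial part therefore has a standard number of strict moves. After a descent, the sequence continues one of the projections. After a root step, it continues from a Boolean constant or from a contractum, and these are bounded. So $t$ is bounded.

In (2), a canonical reduct of $t$ is a Boolean constant or a reduct of a contractum. A Boolean constant imposes no condition in Definition 4.4. For a reduct of a contractum, the conditions hold by hypothesis. ∎

Write $\sigma\models_\Phi\Gamma$ if the following hold:

- for each $x:A$ in $\Gamma$, the term $A\sigma$ is a type at $\Phi$, and $x\sigma\in[\![A\sigma]\!]_\Phi$;
- for each $[b=\varepsilon]$ in $\Gamma$, we have $\Phi\vdash b\sigma\to^*\varepsilon$.

**Theorem 4.7 (Strong normalisation and joinability).**
1. *If $\Gamma\vdash t:A$ and $\Phi_\Gamma$ is live, then $h(\Phi_\Gamma,t)$ is finite.*
2. *If $\Gamma\vdash t\equiv u:A$, then $\Phi_\Gamma\vdash t\downarrow u$.*

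*Proof.* We prove the following by induction on derivations, for all live $\Phi$ and all $\sigma\models_\Phi\Gamma$:

- if $\Gamma\vdash t:A$, then $A\sigma$ is a type and $t\sigma\in[\![A\sigma]\!]_\Phi$;
- if $\Gamma\vdash t\equiv u:A$, then $t\sigma\downarrow u\sigma$.

We suppress $\sigma$ from the notation.

In every typing rule, the arguments satisfy the hypothesis of Lemma 4.6. Under a binder, extend $\sigma$ by fresh variables. In a branch, $\sigma$ satisfies the new lock in $\Phi+(b,\varepsilon)$ by Lemma 2.3(2). The natural type is a type by the induction hypothesis for the subscripts.

*Formation and introduction rules.* The term is bounded by Lemma 4.6(1). Its reducts arise by reducing its arguments. The remaining conditions follow from the induction hypothesis, Lemma 2.3(3) and Lemma 4.5.

*Elimination rules.* By Lemma 4.6(2), it suffices to examine a contractum at a live $\Psi$.

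- For $\mathsf{app}(f,a)$ it is $s[a']$, where $f\to^*\lambda(x.s)$ and $a\to^*a'$. It lies in $[\![B[a']]\!]=[\![B[a]]\!]$.
- For $\mathsf{split}$ it is a reduct of $d[a,b]$, where $p\to^*\mathsf{pair}_{x:A'.B'}(a,b)$ and $A',B'$ are reducts of $A,B$. The components $a,b$ are reducible. So the contractum lies in $[\![P[\mathsf{pair}_{x:A.B}(a,b)]]\!]$, and this type is joinable with $P[p]$.
- For $\mathsf J$ it is a reduct of $d$. The shape of the redex gives $a\downarrow b$ and $\mathsf{refl}_Aa\downarrow p$. Hence $P[a,\mathsf{refl}_Aa]\downarrow P[b,p]$.
- For $\mathsf{rec}$, we treat all bounded scrutinees $n$ in all live enlargements, by a side induction on their standard height. If $n\to^*0$, the contractum is a reduct of $d$. If $n\to^*\mathsf Sk$, it is a reduct of $s[k,\mathsf{rec}(d,xy.s,k)]$, and $k$ has smaller height.
- For $\mathsf{if}(b,t,u)$, suppose that $b\to^*\mathsf{tt}$ in $\Psi$. Then $\sigma\models_\Psi\Gamma,[b=\mathsf{tt}]$, so $t\in[\![A]\!]_\Psi$. By Corollary 4.2 and Lemma 4.1, the contractum is a reduct of $t$ in $\Psi$ itself. The other branch is symmetric.

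*Remaining rules.* Variables and (Lock) follow from the hypothesis on $\sigma$. Type conversion follows from Lemma 4.5. Computation rules are steps, and transitivity follows from Theorem 4.3.

For congruence, join the arguments separately. In the case of $\mathsf{if}$, first reduce both scrutinees to a common reduct, and then transfer the joins of the branches by Corollary 4.2.

The premise of (Absurd) would give $\mathsf{tt}\downarrow\mathsf{ff}$ in a live world, so that case cannot occur. This completes the induction.

If $\Phi_\Gamma$ is live, an induction on the prefixes of $\Gamma$ shows that the identity substitution satisfies $\Gamma$ at $\Phi_\Gamma$. Both claims follow in the ultrapower, and hence in the standard syntax. If $\Phi_\Gamma$ clashes, (2) is trivial. ∎

### 4.3. Subject Reduction

Rule (Clash) also applies when a key reduces to a function, a pair, a numeral or a reflexivity proof. The next lemma justifies these cases. Call a type *small* if it lies in $\mathsf U_0$.

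**Lemma 4.8.** *If $\Gamma\vdash\mathsf{Bool}\equiv C:\mathsf U_0$, where $C$ is headed by another type former, then $\Gamma$ is inconsistent.*

*Proof.* We define a translation of SC into itself. Each term $t:A$ of positive rank receives a *witness* $t^\bullet:R_A(t)$. Terms of rank $0$ receive none. Put

$$W_0(X)=\mathsf U_0\to\mathsf{Bool},\qquad W_i(X)=\Sigma R{:}(X\to\mathsf U_i).\,\Pi x{:}X.\,R\,x\quad(i\ge1).$$

The witness of $A:\mathsf U_i$ has type $W_i(A)$. For $i\ge1$ its components are the family $R_A$ and a *default* $r_A$.

For small canonical types, put $\mathsf{Bool}^\bullet=\lambda\_.\mathsf{tt}$, and let every other former have witness $\lambda\_.\mathsf{ff}$. For the remaining canonical types, the families are as follows. Binders and components for terms of rank $0$ are omitted.

- $R_{\mathsf U_i}(X)=W_i(X)$. The default is $\lambda\_.\mathsf{ff}$ if $i=0$, and $(\lambda\_.X,\lambda x.x)$ otherwise.
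- $R_{\Pi x:A.B}(f)=\Pi x{:}A.\,\Pi x^\bullet{:}R_A(x).\,R_B(f\,x)$, with the pointwise default. If $B$ is small, take the type $\Pi x{:}A.B$ instead, with default $f$, and let each abstraction be its own witness.
- $R_{\Sigma x:A.B}(\mathsf{pair}(x,y))=\Sigma x^\bullet{:}R_A(x).\,R_B(y)$. This family and its componentwise default are defined by $\mathsf{split}$.
- $R_{\mathsf{Id}_A(a,b)}(p)=\Sigma c{:}\mathsf{Bool}.\,\mathsf{if}(c,E,A)$, with default $(\mathsf{ff},a)$. Here $E$ is the identity type between $(a,\mathsf{refl},a^\bullet)$ and $(b,p,b^\bullet)$ in $\Sigma y{:}A.\,\mathsf{Id}_A(a,y)\times R_A(y)$.

Variables, abstractions, applications, pairs, $\mathsf{split}$ and $\mathsf{rec}$ have their usual unary parametricity translations [6], with the same omissions. We put $\mathsf{if}(b,t,u)^\bullet=\mathsf{if}(b,t^\bullet,u^\bullet)$, $\mathsf{refl}^\bullet=(\mathsf{tt},\mathsf{refl})$ and $\bot_i^\bullet=\bot_i$.

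Over a small type, the witness of $\mathsf J$ applies $\mathsf J$ to $d^\bullet$ and $p$. Over any other type, it splits $p^\bullet$ as $(c,e)$ and tests $c$. In the true branch it transports $d^\bullet$ by eliminating $e$. In the false branch it returns the default of the motive.

The context $\Gamma^\bullet$ adds $x^\bullet:R_A(x)$ after each declaration of positive rank, and keeps the locks unchanged. The translation commutes with substitution. By induction on derivations, it preserves typing and conversion:

- each computation rule translates to a sequence of computations, the one for $\mathsf J$ taking the true branch when there is a test;
- (Lock) concerns terms of rank $0$, so it requires no equation between witnesses;
- (Absurd) and the structural rules translate to themselves.

Hence $\Gamma^\bullet\vdash\lambda\_.\mathsf{tt}\equiv\lambda\_.\mathsf{ff}$. Apply both sides to $\mathsf N$, and successively substitute the defaults $r_A(x)$ for the variables $x^\bullet$. This gives $\Gamma\vdash\mathsf{tt}\equiv\mathsf{ff}$. ∎

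**Theorem 4.9 (Subject reduction).** *Let $\Gamma$ be well formed.*
1. *If $\Phi_\Gamma$ clashes, then $\Gamma$ is inconsistent.*
2. *If $\Gamma\vdash t:A$ and $\Phi_\Gamma\vdash t\to t'$, then $\Gamma\vdash t\equiv t':A$.*

*Proof.* We use simultaneous induction on the derivations of Definition 2.2. By (Absurd), we may suppose that $\Gamma$ is consistent.

For (Comp), apply Proposition 2.1(3) to the redex and to its principal argument. Their subscripts coincide, so we obtain the premises of the computation rule.

For (Arg), the same proposition types the argument in a context whose world is $(\Phi_\Gamma)_j$. Use the induction hypothesis and congruence.

For (Key), the induction hypothesis gives $n\equiv\kappa\equiv\varepsilon:\mathsf{Bool}$. Both $A$ and $\mathsf{Bool}$ are convertible to the natural type of $n$, so the equation holds at $A$.

For (Clash), we similarly get $v\equiv\varepsilon:\mathsf{Bool}$. Either $v$ is the other Boolean constant, or Lemma 4.8 applies to the natural type of $v$. Both contradict consistency. This also disposes of (Dead). ∎

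### 4.4. Decidability

**Theorem 4.10.** *Conversion, consistency of contexts and type checking are decidable in SC.*

*Proof.* Let $\Gamma\vdash t:A$ and $\Gamma\vdash u:A$. Choose $\mathcal F$ to cover $t$, $u$ and the locks of $\Gamma$. Let $X$ be the set of variables of $\Gamma$. For each $M$, put

$$\mathcal H_M=\bigcup_{[b=\varepsilon]\in\Gamma}\mathrm{Lock}^X_M(\tau_Mb,\varepsilon).$$

Form a graph on $T_M(X)$, with an edge from $s$ to $s'$ when $\mathcal H_M$ proves a member of $\mathrm{Step}^X_M(s,s')$. By Theorem 3.1, this finite graph is computable. Say that *test $M$ succeeds* if $\tau_Mt$ and $\tau_Mu$ reach a common vertex.

If $t\equiv u$, then they are narrowly joinable by Theorem 4.7(2). Every test succeeds, by Theorem 3.3.

Suppose that $t\not\equiv u$. Then $\Gamma$ is consistent, so $\Phi_\Gamma$ is live for wide reduction, by Theorem 4.9(1). By Theorem 4.7(1), the terms $t,u$ and all keys have finite wide height. Choose $M$ greater than these heights, and large enough that $\tau_M$ fixes these terms. If test $M$ succeeded, Theorem 3.5 would turn its two paths into wide reductions to a common term. Theorem 4.9(2) would then give $t\equiv u$. So this test fails.

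To decide conversion, enumerate derivations and run the tests in parallel. Either a derivation of $t\equiv u$ is found or a test fails, and these outcomes exclude each other. Consistency is decided by the instance $\mathsf{tt}\equiv\mathsf{ff}$.

To check a term in a well-formed context, first decide whether the context is inconsistent, and accept if it is. Otherwise check the premises of its rule by recursion on the term, and compare its natural type with the expected type. Proposition 2.1(3) gives completeness. Contexts and expected types are checked in the same way. ∎

## 5. Case Studies

We omit subscripts and write application as juxtaposition.

### 5.1. Boolean functions

In the context $f:\mathsf{Bool}\to\mathsf{Bool},\ b:\mathsf{Bool}$, consider the familiar goal

$$\mathsf{Id}(f(f(f\,b)),\,f\,b).$$

It is proved by nested case analyses on $b$, $f\,\mathsf{tt}$ and $f\,\mathsf{ff}$, with $\mathsf{refl}$ in all eight branches. The last two scrutinees do not occur in the goal. They appear only during conversion, so abstracting their occurrences in advance would not suffice.

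### 5.2. Locks acting inside other branches

Take $h:\mathsf N\to\mathsf{Bool}$, $c:\mathsf{Bool}$ and $z:\mathsf N$. Under the lock $[h(\mathsf{if}(c,0,z))=\mathsf{tt}]$ we have

$$\mathsf{if}(c,h\,0,\mathsf{ff})\equiv\mathsf{if}(c,\mathsf{tt},\mathsf{ff}),$$

because the key reduces to $h\,0$ inside the first branch. Without the lock, the two sides are distinct irreducible terms, so they are not convertible.

Thus a lock which depends on a fresh variable can affect terms in which that variable does not occur. An algorithm cannot discard it when it returns to older keys. In the encoding, its clauses simply remain among the hypotheses.

### 5.3. Smart case on natural numbers

Add a former $\mathsf{case}_A(n,t,x.u)$, with the usual two computation rules. Its first branch is typed and compared under $[n=0]$, and its second under $x:\mathsf N,[n=\mathsf Sx]$.

**Theorem 5.1.** *Conversion in the extended theory is undecidable.*

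*Proof.* Fix a deterministic machine whose sets of accepted and rejected inputs are recursively inseparable. Code its configurations by numbers, with $0$ as an absorbing accepting configuration. Let $\mathit{step}$ be its transition function. Let $\mathit{out}$ be $1$ on rejecting configurations and $0$ elsewhere. Both are primitive recursive, and hence definable. Put

$$G(n)=\mathsf{rec}\bigl(\lambda a.0,\ \ k\,r.\ \lambda a.\,\mathsf{case}(k,\ \mathit{out}\,a,\ x.\,r(\mathit{step}\,a)),\ \ n\bigr).$$

Using the lock in the second branch, we obtain

$$G(\mathsf Sk)\,a\equiv\mathsf{case}\bigl(k,\ \mathit{out}\,a,\ x.\,G(\mathsf Sx)(\mathit{step}\,a)\bigr).$$

For a numeral $a$, let $E(a)$ be the judgement

$$k:\mathsf N\vdash G(\mathsf Sk)\,a\equiv G(\mathsf Sk)\,0:\mathsf N.$$

The judgement $E(0)$ holds. If $\mathit{out}(a)=0$, then $E(\mathit{step}(a))$ implies $E(a)$, by weakening and congruence. So $E(a)$ holds whenever the run from $a$ accepts.

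If the run rejects after $j$ steps, substituting the numeral $j$ for $k$ in $E(a)$ gives $1\equiv0$. This is refuted by the usual set-theoretic model, in which a lock restricts the assignments of a context.

A decision procedure for conversion would therefore separate the two inseparable sets. ∎

This completes the proof of the Main Theorem.

## 6. Concluding remarks: from Booleans to other side conditions

The two halves of the Main Theorem are distinguished by the height. Boolean locks can release only a bounded amount of computation in a given well-typed term. A lock on a natural number can expose a recursive call which introduces another such lock.

Our procedure establishes decidability and is not intended to be efficient. Theorem 3.5 does not mention types, so the encoding may apply to other systems in which finite height can be proved.

We have not treated $\eta$-laws, impredicative universes, or smart case on sums whose constructors carry data. In the last case a lock supplies a witness as well as an answer, much like the oracle calls with output proposed at the end of [13].
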